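# Sharp local limit theorems for the open ASEP near the triple point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryc, Wang and Wesołowski proved that, near the triple point, the stationary height function of the open asymmetric simple exclusion process converges weakly to a stationary measure of the KPZ fixed point on an interval. We show that the density of this measure gives the asymptotic stationary probability of every single configuration. We find the exact order of the largest relative error, jointly in the size $n$, the asymmetry and the boundary rates. In the original scaling this order is generically $n^{-1/2}$. We also find the exact order of the error in the local limit theorem for the heights at an arbitrary set of sites. It is $1/n$ for finite-dimensional distributions, and for $d$ equally spaced sites it tends to zero if and only if $d=o(n^{2/3})$.

## 1. Introduction and main results

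### 1.1. KPZ fixed point on an interval

Corwin and Knizel [6] used the open asymmetric simple exclusion process (ASEP) to construct stationary measures of the open KPZ equation. From their large scale limit, Barraquand and Le Doussal [1] obtained a two-parameter family of laws, proposed as the stationary measures of the KPZ fixed point on $[0,1]$.

Let $W,\widetilde W$ be independent standard Brownian motions. For $\mathsf a,\mathsf c\in\mathbb R$ and $\omega\in C[0,1]$ put
$$
F_{\mathsf a,\mathsf c}(\omega)=\mathrm{const}\cdot\mathbb E\exp\Big(\frac{\mathsf a+\mathsf c}{2}\min_{[0,1]}(\omega-W)-\frac{\mathsf a}{2}\big(\omega(1)-W(1)\big)\Big),\tag{1.1}
$$
normalized so that $\mathbb EF_{\mathsf a,\mathsf c}(\widetilde W)=1$. Let $H^{\mathsf a,\mathsf c}$ be the process with density $F_{\mathsf a,\mathsf c}$ with respect to Wiener measure. Since the processes $(\widetilde W\pm W)/2$ are independent, this is the process of [1].

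Bryc, Wang and Wesołowski [4, Theorem 1.5] proved that the stationary height function of the open ASEP converges weakly to $H^{\mathsf a,\mathsf c}$ when the asymmetry is fixed and $\mathsf a+\mathsf c\ge0$. They also obtained finite-dimensional limits for infinite parameters. The sign condition was removed by Bryc and Zatitskii [5] in the totally asymmetric case, and by Wang and Yang [17] in general.

More recently, Schmid and Yang [13, 14] obtained total variation approximations on subintervals, for fixed parameters away from the triple point. They also proved weak convergence in the weakly asymmetric scaling for all real limiting boundary parameters [15].

The limit theorems near the triple point in these works concern weak convergence and give no rate. This paper proves local limit theorems, with matching upper and lower bounds for the error.

### 1.2. Open ASEP with changing parameters

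Particles on $\{1,\dots,n\}$ jump to vacant neighboring sites, at rate $1$ to the right and at rate $q\in[0,1)$ to the left. At site $1$ they enter at rate $\alpha$ and leave at rate $\gamma$. At site $n$ they leave at rate $\beta$ and enter at rate $\delta$. As in [4], write
$$
\alpha=\frac{1-q}{(1+C)(1+D)},\quad\gamma=-CD\alpha,\quad\beta=\frac{1-q}{(1+A)(1+B)},\quad\delta=-AB\beta,
$$
where $A,C>0$ and $B,D\in(-1,0]$. All five parameters may depend on $n$. The triple point is $A=C=1$. Put
$$
u=-\log A,\quad v=-\log C,\quad\theta=u+v,\quad\varepsilon=\max(|u|,|v|),\quad w=\frac1{1-q},
$$
and $\mathsf a_n=u\sqrt n$, $\mathsf c_n=v\sqrt n$.

Let $\mu_n$ be the stationary law on $\{0,1\}^n$. The height function of a configuration $\tau$ is $h(k)=\sum_{j\le k}(2\tau_j-1)$, interpolated linearly on $[0,n]$. Its rescaling is $\omega_\tau(x)=h(nx)/\sqrt n$. We study
$$
\Lambda(\tau)=\log\frac{\mu_n(\tau)}{2^{-n}F_{\mathsf a_n,\mathsf c_n}(\omega_\tau)},\qquad\mathcal E_n=\max_{\tau\in\{0,1\}^n}|\Lambda(\tau)|.
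$$

**Assumption 1.1.** We have $|\theta|\le(1-q)/2$ and $\varepsilon\le\varepsilon_0$, where $\varepsilon_0>0$ is a small absolute constant.

Both the fan region $\theta>0$ and the shock region $\theta<0$ are allowed, and nothing is required of $B$ and $D$.

### 1.3. Main results

**Theorem 1.2.** *There are absolute constants $\varepsilon_0,n_0,K$ such that, under Assumption 1.1 and for $n\ge n_0$,*
$$
\mathcal E_n\le K\big(|\theta|\,w\log(2w)+n\varepsilon^4\big).
$$
*If in addition $1-q\ge n^{-1/2}$, then*
$$
\mathcal E_n\ge K^{-1}\big(|\theta|\,w\log(2w)+n\varepsilon^4\big).
$$

The following consequences are immediate.

**Corollary 1.3.** *Let $A_n,C_n\to1$, and let $B_n,D_n\in(-1,0]$ be arbitrary.*

1. *For fixed $q$, we have $\mathcal E_n\to0$ if and only if $|\mathsf a_n|+|\mathsf c_n|=o(n^{1/4})$.*
2. *Suppose that $\mathsf a_n,\mathsf c_n$ have finite limits with nonzero sum, and that $\sqrt n(1-q_n)\to\infty$. Then $\mathcal E_n\to0$ if and only if $\sqrt n(1-q_n)/\log n\to\infty$. For fixed $q$, the exact order of $\mathcal E_n$ is $n^{-1/2}$.*

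If $\mathcal E_n\to0$ and $(\mathsf a_n,\mathsf c_n)\to(\mathsf a,\mathsf c)\in\mathbb R^2$, then $\omega_\tau\Rightarrow H^{\mathsf a,\mathsf c}$. This follows from Donsker's theorem, because $F$ is jointly continuous and grows at most exponentially in $\|\omega\|_\infty$. Thus Theorem 1.2 contains the functional limit theorems of [4, 5, 17].

The approximation improves when fewer heights are observed. Fix sites $0=t_0<\dots<t_d=n$ and put $m_j=t_j-t_{j-1}$. Let $p$ be the joint density of the increments of $\sqrt n\,H^{\mathsf a_n,\mathsf c_n}(\cdot/n)$ between these sites. For $y\in\prod_j(m_j+2\mathbb Z)$ define
$$
P(y)=\mu_n\big(h(t_j)-h(t_{j-1})=y_j,\ 1\le j\le d\big),\qquad G(y)=2^dp(y).
$$
Let $b(y)=\prod_jb_{m_j}(y_j)$ and $g(y)=\prod_jg_{m_j}(y_j)$, where
$$
b_m(x)=2^{-m}\binom m{(m+x)/2},\qquad g_m(x)=\frac2{\sqrt{2\pi m}}e^{-x^2/(2m)}.
$$

**Theorem 1.4.** *Fix $q\in[0,1)$ and $M\ge1$, and suppose $|\mathsf a_n|,|\mathsf c_n|\le M$. There are $K,n_0$, depending only on $q$ and $M$, such that the following hold for $n\ge n_0$ and every choice of sites.*

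*(i) Whenever $b(y)>0$,*
$$
\Big|\frac{P(y)/b(y)}{G(y)/g(y)}-1\Big|\le K\epsilon(y),\qquad\epsilon(y):=\sum_{j=1}^d\frac{1+y_j^2/m_j}{\sqrt{nm_j}}.
$$

*(ii) With $\kappa=(\sum_jm_j^{-2})^{1/2}$,*
$$
K^{-1}\min(1,\kappa)\le\min\Big(1,\sum_y|P(y)-G(y)|\Big)\le K\min(1,\kappa).
$$

If all gaps are of order $n/d$, then $\kappa$ is of order $d^{3/2}/n$. This gives the rate $1/n$ and the threshold $n^{2/3}$ stated in the abstract. For fixed $d$ and such gaps, part (i) and Stirling's formula show that $P(y)/G(y)\to1$ exactly when $|y|=o(n^{3/4})$.

**Remark 1.5.** We do not prove Theorem 1.4 for $q\to1$ or for unbounded $\mathsf a_n,\mathsf c_n$. In particular, we do not rederive the finite-dimensional limits of [4] with infinite parameters.

### 1.4. Organization of the paper

Section 2 writes $\mu_n$ as an expectation over a simple random walk.

Section 3 proves the upper bound in Theorem 1.2. Coupling the walk with a Brownian motion as in Komlós, Major and Tusnády [11] would lose a factor $\log n$. We instead apply Lindeberg's replacement method along their dyadic scheme. The errors are summable because of a bound on the number of near-maxima of a walk minus an arbitrary function.

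Section 4 proves the lower bound, and Section 5 proves Theorem 1.4. Elementary estimates are collected in the appendices.

The constant $K$ may change from line to line. Outside Section 5, $K$ and the constants in $O(\cdot)$ are absolute. We always assume $n\ge n_0$.

## 2. Preliminaries

### 2.1. Matrix ansatz for open ASEP

We use the matrices of Enaud and Derrida [8], read as weights of paths as in [2]. Under Liggett's condition $B=D=-q$, Bryc [3] continued this representation to the shock region, and Schmid and Yang [13] recognized its $q$-dependent factor as a probability generating function. We derive the variant that we need.

Write $(x;q)_\infty=\prod_{i\ge0}(1-xq^i)$, with several arguments denoting a product and with $0^0=1$. Let $\xi_1,\dots,\xi_n$ be independent fair bits, and let $S$ be their height function. Given $\tau$, put
$$
X=\frac{h-S}2,\quad N_0=-\min X,\quad\chi_j=|B|^{\xi_j}|D|^{1-\tau_j},\quad\nu_k=\frac{(q^{k+1};q)_\infty}{(BDq^k;q)_\infty}.
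$$
For integers $k\ge N_0$ define
$$
U(k)=\nu_{k+X_n}\prod_{j=1}^n\big(1-\chi_jq^{k+X_j}\big),\tag{2.1}
$$
and let $U(k)=0$ for $k<N_0$. We have
$$
\nu_l(1-\chi_nq^l)=\frac{1-\chi_nq^l}{1-BDq^l}\prod_{i>l}\frac{1-q^i}{1-BDq^i}.
$$
For $BD\le\chi\le1$, the function $(1-\chi x)/(1-BDx)$ is nonincreasing on $[0,1]$ and lies in $[1-x,1]$. Hence $U$ is a product of nondecreasing factors with values in $[0,1]$, and
$$
1-U(k)\le\sum_{j=1}^nq^{k+X_j}+wq^{k+X_n},\qquad k\ge N_0.\tag{2.2}
$$
So $U$ is the conditional distribution function, given $\xi$, of an integer random variable $N\ge N_0\ge0$.

**Proposition 2.1.** *Suppose $qAC<1$. Put $f(\tau)=\mathbb E[A^{X_n}e^{-\theta N}]$ and $Z=2^{-n}\sum_\tau f(\tau)$. Then $\mu_n(\tau)=2^{-n}f(\tau)/Z$. Moreover, for all words $\tau,\tau'$,*
$$
2f(\tau10\tau')-2qf(\tau01\tau')=(1-q)\big(f(\tau1\tau')+f(\tau0\tau')\big).\tag{2.3}
$$

*Proof.* Consider the matrices indexed by $k\ge0$ whose only nonzero entries are
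$$
\mathsf D_{k,k}=1+Bq^k,\quad\mathsf D_{k,k+1}=1-q^{k+1},\quad\mathsf E_{k,k}=1+Dq^k,\quad\mathsf E_{k+1,k}=1-BDq^k.
$$
Let $\langle\mathsf W|=(C^k)_k$ and $|\mathsf V\rangle=(A^k\nu_k)_k$. Multiplication gives
$$
\mathsf{DE}-q\mathsf{ED}=(1-q)(\mathsf D+\mathsf E),
$$
$$
\langle\mathsf W|(\mathsf E+CD\,\mathsf D)=(1+C)(1+D)\langle\mathsf W|,\qquad(\mathsf D+AB\,\mathsf E)|\mathsf V\rangle=(1+A)(1+B)|\mathsf V\rangle.
$$
By [7], these relations imply that the weights $\langle\mathsf W|\prod_j(\tau_j\mathsf D+(1-\tau_j)\mathsf E)|\mathsf V\rangle$ are proportional to $\mu_n(\tau)$, provided they are finite and positive. For $AC<1$, expanding the product over paths shows that the weight equals
$$
2^n\,\mathbb E\Big[A^{X_n}\sum_k(AC)^kU(k)\Big]=\frac{2^nf(\tau)}{1-AC}.
$$
This proves both claims for $AC<1$. By (2.2), $f$ is positive and analytic in $C$ as long as $qAC<1$. The stationarity equations and (2.3) therefore extend to this range. ∎

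### 2.2. Removing the asymmetry

**Lemma 2.2.** *Let $|\theta|w\le1/2$ and $\mathcal L=w+\sum_{j=1}^ne^{-(X_j+N_0)/w}$. Under any law of $\xi$,*
$$
\big|\log\mathbb Ee^{-\theta(N-N_0)}\big|\le|\theta|w\,(K+\log\mathbb E\mathcal L).
$$

*Proof.* Since $q\le e^{-1/w}$, (2.2) gives $\mathbb P(N-N_0>r)\le e^{1-r/w}\mathbb E\mathcal L$ for $r\ge0$. Hence $\mathbb Ee^{(N-N_0)/(2w)}\le2(e\,\mathbb E\mathcal L)^{1/2}$. For either sign of $\theta$, Jensen's inequality bounds the left side of the claim by $2w|\theta|$ times the logarithm of this moment. ∎

For continuous functions $s,Y$ on $[0,n]$ define
$$
\Phi(s,Y)=\exp\Big(-\frac\theta2\max(Y-s)+\frac u2\big(Y(n)-s(n)\big)\Big).
$$
Let $\widetilde S$ be an independent copy of $S$, and put
$$
f_{\rm rw}(s)=\mathbb E\Phi(s,S),\quad f_{\rm Br}(s)=\mathbb E\Phi(s,W),\quad Z_{\rm rw}=\mathbb E\Phi(\widetilde S,S),\quad Z_{\rm Br}=\mathbb E\Phi(\widetilde W,W).
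$$
Then $\Phi(h,S)=A^{X_n}e^{-\theta N_0}$, and Brownian scaling gives $F_{\mathsf a_n,\mathsf c_n}(\omega_\tau)=f_{\rm Br}(h)/Z_{\rm Br}$.

## 3. Proof of Theorem 1.2: the upper bound

Consider a partition of $[0,n]$ into blocks $I_j=[t_{j-1},t_j]$ with integer lengths in $[m,2m]$. Call a continuous process $Y$ *admissible* if:

- $Y(t_j)=S(t_j)$ for all $j$;
- the pieces $(Y-Y(t_{j-1}))|_{I_j}$ are independent;
- the oscillation of each piece exceeds $x\sqrt m$ with probability at most $Ke^{-x^2/K}$.

For a continuous function $s$, define a probability measure by $d\mathbb Q\propto\Phi(s,Y)\,d\mathbb P$, and put
$$
\zeta_j=\frac{Y(t_j)-Y(t_{j-1})}{\sqrt m},\qquad\Gamma_j=\frac{\max_{[0,n]}(Y-s)-\max_{I_j}(Y-s)}{\sqrt m}.
$$
The constants in the next two results do not depend on $s$.

**Proposition 3.1.** *If $Y$ is admissible and $m\varepsilon^2\le1$, then for $r\ge1$,*
$$
\sum_j\mathbb E_{\mathbb Q}\big[(1+\zeta_j^4)\mathbf 1_{\{\Gamma_j\le r\}}\big]\le K\big(r^2+n\varepsilon^4mr^4\big).
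$$

Let $\varphi(u)=u^2/8-\log\cosh(u/2)=u^4/192+O(u^6)$.

**Proposition 3.2.** *If $\varepsilon\le1$, then for every continuous $s$,*
$$
\log\frac{f_{\rm rw}(s)}{f_{\rm Br}(s)}=-n\varphi(u)+O\big(|\theta|(1+n\varepsilon^3)\big).
$$

*Proof of the upper bound in Theorem 1.2.* Write
$$
\mathfrak e=|\theta|w\log(2w),\qquad\mathfrak e'=\mathfrak e+(\mathfrak e\,n\varepsilon^4)^{1/2}.
$$
Take $Y=S$, $m=1$ and $s=h$. Then $f(\tau)/f_{\rm rw}(h)=\mathbb E_{\mathbb Q}e^{-\theta(N-N_0)}$ and $2(X_j+N_0)\ge\Gamma_j$. Proposition 3.1 gives $\mathbb E_{\mathbb Q}\mathcal L\le Kw^4(1+n\varepsilon^4)$. By Lemma 2.2 and the inequality $\log(1+x)\le\sqrt x$,
$$
\log\frac{f(\tau)}{f_{\rm rw}(h)}=O(\mathfrak e'),\qquad\text{and hence}\qquad\log\frac Z{Z_{\rm rw}}=O(\mathfrak e').\tag{3.1}
$$
Since $\Phi(s,Y)=\Phi(-Y,-s)$, Proposition 3.2 can be applied to each of the two walks in $Z_{\rm rw}$. This gives $\log(Z_{\rm rw}/Z_{\rm Br})=-2n\varphi(u)+O(|\theta|(1+n\varepsilon^3))$. Combining these estimates with Proposition 3.2 for $s=h$, we get
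$$
\Lambda(\tau)=n\varphi(u)+O\big(\mathfrak e'+|\theta|n\varepsilon^3\big)\quad\text{for all }\tau.\tag{3.2}
$$
As $|\theta|\le2\varepsilon$, the upper bound follows. ∎

### 3.1. Proof of Proposition 3.1

Add blocks of length $m$ on both sides of $[0,n]$, carrying independent pieces of simple random walk. They do not affect $\Phi$, and sums over $j$ still run over the original blocks.

Let $x_j$ be a minimum point of $s$ in $I_j$. For an integer $r\ge1$, let $J=\bigcup_{|i-j|\le r^2}I_i$ and put
$$
\Theta_j(r)=\frac{1}{r\sqrt m}\sup_{t\in[0,n]\setminus J}\big[(Y-s)(t)-(Y-s)(x_j)\big],\qquad T(r)=\sum_j\mathbb Q(\Theta_j(r)\le1),
$$
where $\sup\emptyset=-\infty$. The function $T$ is nondecreasing, and $\Theta_j(r)\le i$ implies $\Theta_j(ir)\le1$ for integers $i\ge1$. We first prove
$$
T(r)\le K\Psi(r),\qquad\Psi(r):=r^2+n\varepsilon^4mr^4.\tag{3.3}
$$
If $r^2m\varepsilon^2>1$, then $T(r)\le n/m\le\Psi(r)$. So suppose $r^2m\varepsilon^2\le1$.

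*Resampling the window.* Let $\mathcal F$ be generated by the pieces outside $J$. Let $\Theta^\circ$ be the value of $\Theta_j(r)$ after the pieces inside $J$ are replaced by zero. Let $\mathcal O\,r\sqrt m$ be the oscillation of $Y$ on $J$. Then $\Theta^\circ$ is $\mathcal F$-measurable, $|\Theta_j(r)-\Theta^\circ|\le\mathcal O$, and $\mathbb P(\mathcal O>x)\le Ke^{-x^2/K}$.

The replacement changes $\log\Phi$ by at most $2\mathcal O$. Thus, given $\mathcal F$, the $\mathbb Q$-law of the pieces inside $J$ has a density between $K^{-1}e^{-2\mathcal O}$ and $Ke^{2\mathcal O}$ with respect to their $\mathbb P$-law. In particular,
$$
\mathbb Q(\mathcal O>x\mid\mathcal F)\le Ke^{-x^2/K}.\tag{3.4}
$$
Fix an integer $K_1$ with $\mathbb Q(\mathcal O\le K_1\mid\mathcal F)\ge1/2$. For integers $i\ge1$ we get
$$
\mathbb Q(\Theta^\circ\le i)\le2\,\mathbb Q\big(\Theta_j((i+K_1)r)\le1\big).\tag{3.5}
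$$

Let $L$ be a large integer. Consider the event that $Y(x_j)$ exceeds the values of $Y$ at both ends of $J$ by more than $Lr\sqrt m$. By the central limit theorem and the density bound, its conditional $\mathbb Q$-probability is at least some $p_L>0$ once $r\ge r_L$. Here $p_L$ and $r_L$ depend only on $L$. If this event occurs and $\Theta^\circ\le L$, then every maximum point of $Y-s$ lies in $J$. A given point lies in at most $4r^2$ of the windows $J$, so
$$
\sum_j\mathbb Q(\Theta^\circ\le L)\le4r^2/p_L.
$$

*A recursion over scales.* The event $\Theta_j(r)\le1$ implies $\Theta^\circ\le1+\mathcal O$. Split it according to whether $\Theta^\circ\le L$ or $\Theta^\circ\in(i-1,i]$ with $i>L$. By (3.4) and (3.5),
$$
T(r)\le\frac{4r^2}{p_L}+\sum_{i>L}Ke^{-i^2/K}\,T\big((i+K_1)r\big),\qquad r\ge r_L,
$$
with $K$ independent of $L$. Choose $L$ so that $\sum_{i>L}Ke^{-i^2/K}(i+K_1)^4\le1/2$.

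The number $T^*=\sup_{r\ge r_L}T(r)/\Psi(r)$ is finite. Since $\Psi(ir)\le i^4\Psi(r)$, it satisfies $T^*\le\max(1,4/p_L+T^*/2)$. This proves (3.3), the range $r<r_L$ following by monotonicity.

*Conclusion.* Use the window of radius $1$. Then $|\zeta_j|\le\mathcal O$, and the choice of $x_j$ gives $\Gamma_j\ge\Theta^\circ-2\mathcal O$. Split according to $\mathcal O\in[i-1,i)$ and apply (3.4) and (3.5). The sum in the proposition is at most
$$
\sum_{i\ge1}K(1+i^4)e^{-i^2/K}\,T(\lceil r\rceil+2i+K_1)\le K\Psi(r).\qquad∎
$$

### 3.2. Proof of Proposition 3.2

For a partition $\pi$ of $[0,n]$ with integer points, let $Y_\pi$ equal $S$ at these points, with independent Brownian bridges in between. We use the nested partitions
$$
\pi_\ell=\{\lfloor in2^{-\ell}\rfloor:0\le i\le2^\ell\}.
$$
Their block lengths lie between $m_\ell=\max(1,\lfloor n2^{-\ell}\rfloor)$ and $2m_\ell$. Let $\ell_0$ be the first level with $m_\ell\varepsilon^2\le1$, and let $\ell_1$ be the first level with $2^\ell\ge n$.

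*Step 1: from $S$ to $Y_{\pi_{\ell_1}}$.* Use $\mathbb Q$ and $\Gamma_j$ for $Y=S$ and $m=1$. Let $\Delta=\max(Y_{\pi_{\ell_1}}-s)-\max(S-s)$, and let $\mathcal O_j$ be the supremum norm of the $j$th bridge. Then
$$
e^{|\Delta|}\le\sum_je^{\mathcal O_j-\Gamma_j}.
$$
The bridges are independent of $S$, so Proposition 3.1 gives $\mathbb E_{\mathbb Q}e^{|\Delta|}\le K(1+n\varepsilon^4)$. By Jensen's inequality, inserting the bridges changes $\log\mathbb E\Phi$ by $O(|\theta|(1+n\varepsilon^3))$.

*Step 2: from $\pi_{\ell+1}$ to $\pi_\ell$, for $\ell_0\le\ell<\ell_1$.* Write $m=m_\ell$, and consider a block $I_j$ of $\pi_\ell$ that is split in $\pi_{\ell+1}$. On this block, each of the two processes is the sum of the chord, two Brownian bridges, and a multiple of the tent function of height one peaked at the new point. The multiples are the variables $V_j$ and $\widehat V_j$ of Lemma A.1.

Independently for each block, use $V_j$ with probability $p$ and $\widehat V_j$ otherwise. The resulting process $Y^p$ is admissible, and
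$$
\frac d{dp}\mathbb E\Phi(s,Y^p)=\sum_j\mathbb E\big[\psi_j(V_j)-\psi_j(\widehat V_j)\big],
$$
where $\psi_j(x)$ is the value of $\Phi$ when the $j$th multiple is set to $x$. Define $\Gamma_j(x)$ in the same way.

We have $\psi_j(x)=\mathrm{const}\cdot e^{-\theta\mathcal M(x)/2}$, where the maximum $\mathcal M(x)$ is convex and $0\le\mathcal M'\le1$. Consequently
$$
|\psi_j''|(dx)\le\psi_j(0)e^{|x|/\sqrt m}\big(|\theta|\mathcal M''(dx)+\theta^2dx\big),\qquad\mathcal M''(\mathbb R)\le1.
$$
If $\Gamma_j(0)>0$, then $\psi_j$ is constant on $(-\infty,\Gamma_j(0)\sqrt m)$. Conditionally on all the other variables, Lemma A.1 therefore bounds the $j$th term in absolute value by
$$
K|\theta|m^{-1/2}(1+\zeta_j^4)\,\psi_j(0)e^{-\Gamma_j(0)}.
$$

The logarithm of $\psi_j(x)e^{-\Gamma_j(x)}$ is $2m^{-1/2}$-Lipschitz. The actual multiple is $O(\sqrt m)$ with conditional probability at least $1/2$. So we may restore the actual multiple at the cost of a constant factor. Proposition 3.1 now yields
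$$
\Big|\frac d{dp}\log\mathbb E\Phi(s,Y^p)\Big|\le\frac{K|\theta|}{\sqrt m}\sum_j\mathbb E_{\mathbb Q}\big[(1+\zeta_j^4)e^{-\Gamma_j}\big]\le\frac{K|\theta|}{\sqrt m}(1+n\varepsilon^4m).
$$
Integrate over $p\in[0,1]$ and sum over $\ell$. Since $m_{\ell_0}\varepsilon^2\le1$, the total is $O(|\theta|(1+n\varepsilon^3))$.

*Step 3: from $Y_\pi$ to $W$.* Let $\pi$ be any partition whose block lengths $m_j$ satisfy $m_j\varepsilon^2\le K$. We claim that
$$
\log\frac{\mathbb E\Phi(s,Y_\pi)}{f_{\rm Br}(s)}=-n\varphi(u)+O\Big(|\theta|\sum_jm_j^{-1/2}\Big).\tag{3.6}
$$
Replace the block increments $V$ by Gaussian increments $\widehat V$, one at a time. As a function of the increment $x$ over a block of length $m$, the weight $\Phi$ is proportional to
$$
\psi(x)=e^{ux/2}+\psi_0(x),\qquad\psi_0(x)=e^{ux/2}\big(e^{-\theta\mathcal M(x)/2}-1\big).
$$
Here $\mathcal M$ is convex, $\mathcal M(0)=0$ and $0\le\mathcal M'\le1$. We have
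$$
|\psi_0''|(dx)\le K|\theta|e^{K|x|/\sqrt m}\big(\mathcal M''(dx)+m^{-1/2}dx\big),
$$
so Lemma A.1 gives $\mathbb E\psi_0(V)-\mathbb E\psi_0(\widehat V)=O(|\theta|m^{-1/2})$. Also $\mathbb E\psi_0(\widehat V)=O(|\theta|\sqrt m)$, and
$$
\mathbb Ee^{uV/2}=e^{-m\varphi(u)}\mathbb Ee^{u\widehat V/2},\qquad m\varphi(u)=O(1/m).
$$
Therefore $\mathbb E\psi(V)-e^{-m\varphi(u)}\mathbb E\psi(\widehat V)=O(|\theta|m^{-1/2})$. Both terms lie between positive constants, and (3.6) follows.

Finally, either $\ell_0=0$ or $m_{\ell_0}\varepsilon^2\ge1/3$. In both cases the error in (3.6) for $\pi_{\ell_0}$ is $O(|\theta|(1+n\varepsilon^3))$. ∎

## 4. Proof of Theorem 1.2: the lower bound

Assume $w\le\sqrt n$ and $\varepsilon>0$. Under $\mathbb P_u$, let $S$ have independent steps of mean $\tanh(u/2)$, and let $W$ have drift $u/2$. Put $\widehat N=\max(W-h)/2$. Exponential tilting gives
$$
\Lambda(\tau)=-n\varphi(u)-\log\frac Z{Z_{\rm Br}}+\log\mathbb E_ue^{-\theta N}-\log\mathbb E_ue^{-\theta\widehat N}.\tag{4.1}
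$$
The first two terms do not depend on $\tau$.

For the full configuration $1^n$ we have $N_0=0$ and $\mathbb E_u\mathcal L\le Kw$. Also $\widehat N$ is dominated by an exponential variable of bounded mean. By Lemma 2.2,
$$
|\log\mathbb E_ue^{-\theta N}|\le|\theta|w(\log w+K),\qquad|\log\mathbb E_ue^{-\theta\widehat N}|\le K|\theta|\qquad(\tau=1^n).\tag{4.2}
$$
Let $L$ be a large absolute constant, to be fixed in Section 4.1.

### 4.1. The case $n\varepsilon^4\ge L\mathfrak e$

Here $\mathfrak e'\le2L^{-1/2}n\varepsilon^4$. Let $\eta$ be a small absolute constant. If $|\theta|\le\eta\varepsilon$, then $|u|\ge\varepsilon/2$, and (3.2) gives $\mathcal E_n\ge n\varepsilon^4/K$.

Suppose $|\theta|>\eta\varepsilon$. Then $\varepsilon\le Kn\varepsilon^4/(L\eta)$. For large $L$ this implies $\varepsilon\ge n^{-1/3}$, so Lemma B.1 applies. Put $\lambda=\max(0,-u,-v)$. By that lemma, (3.1), (4.1) and (4.2),
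$$
\Big|\Lambda(1^n)-\frac{n(2\lambda^4-u^4)}{192}\Big|\le\frac{n\varepsilon^4}{1000},
$$
provided $L,n_0$ are large and $\varepsilon_0$ is small.

Reflection combined with the exchange of particles and holes swaps $(A,B)$ with $(C,D)$, both in $\mu_n$ and in (1.1). Hence the same estimate holds for $\Lambda(0^n)$, with $v$ in place of $u$. The larger of $|2\lambda^4-u^4|$ and $|2\lambda^4-v^4|$ is at least
$$
\max(\lambda^4,|2\lambda^4-\varepsilon^4|)\ge\varepsilon^4/3.
$$
Thus $\mathcal E_n\ge n\varepsilon^4/K$.

### 4.2. The case $n\varepsilon^4<L\mathfrak e$, with $w$ large

Now $n\varepsilon^4\le L\log n$, so $\varepsilon\to0$ uniformly and $|u|^3\le w^{-1/2}$. Assume $w\ge w_0$, a large absolute constant. Choose $\tau$ with
$$
\big|h(j)-(\tanh(u/2)+w^{-1/2})j\big|\le2\quad\text{for all }j.
$$
Under $\mathbb P_u$, the process $W-h$ is bounded above by $2$ plus a Brownian motion with drift $-w^{-1/2}/2$. Hence $|\log\mathbb E_ue^{-\theta\widehat N}|\le K|\theta|\sqrt w$.

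Let $T=\lfloor w^{3/2}\rfloor<n$. By Hoeffding's inequality, with probability at least $1-Ke^{-\sqrt w/K}$ the path $X$ stays below $w$ up to time $T$ and makes at least $T/8$ upward steps by then. Upward steps have $\chi_j=1$, so on this event
$$
U(k)\le\exp(-Tq^{k+w}/8).
$$
It follows that $\mathbb P_u(N<1.4\,w\log w)\le\exp(-w^{0.05})$.

Put $t=|\theta|w\log w\le\frac12\log w$. We claim that $|\log\mathbb E_ue^{-\theta N}|\ge1.3\,t$. For $\theta<0$ this follows from Jensen's inequality. For $\theta>0$ it follows from
$$
\mathbb E_ue^{-\theta N}\le e^{-1.4t}+1.4\,t\exp(-w^{0.05})\le e^{-1.3t}.
$$
By (4.1) and (4.2), $|\Lambda(\tau)-\Lambda(1^n)|\ge0.3\,t-K|\theta|w\ge0.2\,t$. Thus $\mathcal E_n\ge\mathfrak e/K$.

### 4.3. The case $n\varepsilon^4<L\mathfrak e$, with $w\le w_0$

We must show $\mathcal E_n\ge|\theta|/K$. We compare $1^n$ with the configurations $\tau^{(i)}=1^i01^{n-i-1}$, for fixed $i$.

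For these configurations $\mathbb E_ue^{-X_j/w}\le Ke^{-j/K}$. As in (2.2), keeping only the factors with $j\le T$ in (2.1) changes $\mathbb P_u(N>k)$ by at most $Ke^{-(T+k)/K}$. Since $u\to0$, it follows that, uniformly in the parameters,
$$
\log\mathbb E_ue^{-\theta N}=-\theta\big(\mathbb E_0N+o(1)\big),
$$
and that $\mathbb E_0N$ converges uniformly as $n\to\infty$. The same statements hold for $\widehat N$, which is half the maximum of a bounded perturbation of a Brownian motion with drift $u/2-1$.

Let $d_i$ be the limit of $\mathbb E_0N$ for $\tau^{(i)}$ minus its limit for $1^n$. Define $\widehat d_i$ in the same way from $\widehat N$. By (4.1),
$$
\Lambda(\tau^{(i)})-\Lambda(1^n)=-\theta\big(d_i-\widehat d_i+o(1)\big).\tag{4.3}
$$
In (2.3) take $A=1$, $\tau=1^i$ and $\tau'=1^j$. Differentiate at $C=1$ and let $j\to\infty$. This gives $d_{i+1}=\frac{1+q}2d_i$, so $(d_i)$ is a geometric sequence.

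We show that $(\widehat d_i)$ is not geometric. Put $Y(t)=W(t)-t$ under $\mathbb P_0$. The hole lowers $h$ by at most $2$, and only after time $i$. Hence
$$
\widehat d_i\le\mathbb P\Big(\sup_{t\ge i}Y(t)\ge-2\Big)\le Ki^{-1/2}e^{-i/2}.
$$
In the other direction, the Cameron–Martin formula and the reflection principle give
$$
2\widehat d_i\ge\mathbb P\Big(\max_{[0,i+1]}Y\le\tfrac12,\ Y(i+1)\ge-\tfrac12\Big)\ge K^{-1}i^{-3/2}e^{-i/2}.
$$
No geometric sequence satisfies both bounds. So there is an absolute $i_0$ with $\widehat d_{i_0+1}^{\,2}\ne\widehat d_{i_0}\widehat d_{i_0+2}$.

The triple $(d_{i_0},d_{i_0+1},d_{i_0+2})$ lies in the closed set $\{x_1^2=x_0x_2\}$, and the corresponding triple of the $\widehat d_i$ is a fixed point outside it. Therefore $|d_i-\widehat d_i|\ge1/K$ for one of these three indices. Now (4.3) completes the proof of Theorem 1.2. ∎

## 5. Proof of Theorem 1.4

In this section constants depend on $q$ and $M$.

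Consider one block of length $m$. Let $\tau$ and $\xi$ be independent and uniform, given that their height increments are $y$ and $y'$. Write $R=1+(|y|+|y'|)/\sqrt m$, and $x'=x+(y-y')/2$ for any level $x$. Define
$$
\mathsf U(k)=\mathbb E\Big[\mathbf 1_{\{k+\min X\ge0\}}\prod_{j=1}^m(1-\chi_jq^{k+X_j})\Big],\qquad\widehat{\mathsf U}(x)=\big(1-e^{-4xx'/m}\big)\mathbf 1_{\{x,x'>0\}}.
$$
The second function is the probability that a Brownian bridge from $x$ to $x'$, with variance $1/2$ per unit time, stays positive. Put
$$
\sigma=1+\mathsf s(B)+\mathsf s(D)-2\mathsf s(q),\qquad\mathsf s(x)=\sum_{i\ge0}\frac{xq^i}{1-xq^i},
$$
so that $-K\le\sigma\le1$.

The next result says that, to first order, $q,B,D$ only shift the absorbing barrier by $\sigma$. It is a corrected diffusion approximation in the sense of Siegmund [16]. The shift will cancel in the normalization, which explains the rate $1/n$.

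**Proposition 5.1.** *There is $\lambda_0>0$ with the following property. Put $\lambda=\min(\lambda_0,4M/\sqrt m)$. If $k_*=\min(k,k')\ge0$, then both $\mathsf U(k)$ and $\nu_{k'}\mathsf U(k)$ equal*
$$
\widehat{\mathsf U}(k+\sigma)+O\big(R^2m^{-1}e^{-\lambda k_*}+R^2m^{-1/2}e^{-\lambda_0k_*}\big).
$$

We first deduce the theorem, and then prove the proposition.

### 5.1. Proof of part (i)

Condition $h$ and $\widetilde W$ to have block increments $y_j$, with $\tau$ otherwise uniform. Condition $S$ and $W$ to have block increments $y_j'$. Put
$$
x_j=X(t_j),\qquad n_j=-\min(x_{j-1},x_j),\qquad n_*=\max_jn_j.
$$
The variables $\bar N=N+\sigma-\frac12$ and $\widehat N=\max(W-\widetilde W)/2$ have distribution functions $\prod_j\bar u_j$ and $\prod_j\widehat u_j$, where
$$
\bar u_j(t)=\mathsf U_j\big(\lfloor t-\sigma+\tfrac12\rfloor+x_{j-1}\big),\qquad\widehat u_j(t)=\widehat{\mathsf U}_j(t+x_{j-1}).
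$$
We include the factor $\nu$ in $\bar u_d$. By Section 2.1, every factor is a distribution function.

On $[t,\infty)$, the supremum and the total variation of $\widehat u_j'$ are at most $KR_jm_j^{-1/2}e^{-\lambda_j(t-n_j)_+}$. Also $\lambda_j\ge2|\theta|$ for large $n$. The midpoint rule and Proposition 5.1 therefore give
$$
\Big|\int_t^\infty(\bar u_j-\widehat u_j)\Big|\le KR_j^2m_j^{-1/2}e^{-2|\theta|(t-n_*)_+}.\tag{5.1}
$$
Both products vanish below $n_*-K$. Telescoping, we get
$$
\mathbb Ee^{-\theta\bar N}-\mathbb Ee^{-\theta\widehat N}=\theta\sum_j\int_{n_*-K}^\infty e^{-\theta t}\Big(\prod_{i<j}\bar u_i\prod_{i>j}\widehat u_i\Big)(\bar u_j-\widehat u_j)\,dt.
$$
The product in parentheses is monotone with values in $[0,1]$. Integration by parts and (5.1) bound the $j$th integral by $KR_j^2m_j^{-1/2}e^{-\theta n_*}$.

The variable $\widehat N-n_*$ is nonnegative with mean $O(\sqrt n)$. By Jensen's inequality, $\mathbb Ee^{-\theta\widehat N}\ge e^{-\theta n_*}/K$. Hence
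$$
A^{x_d}\,\mathbb Ee^{-\theta\bar N}=\mathbb E\big[\Phi(\widetilde W,W)\mid y,y'\big]\Big(1+O\Big(\sum_j\frac{R_j^2}{\sqrt{nm_j}}\Big)\Big).\tag{5.2}
$$

Average (5.2) over $y'$ with weights $b(y')$. This replaces $W$ by $Y_\pi$, where $\pi$ is the set of chosen sites. We have
$$
|\log\Phi(s,Y)-\log\Phi(s,0)|\le2M\|Y\|_\infty/\sqrt n,
$$
so by the Cauchy–Schwarz inequality the relative error becomes $O(\epsilon(y))$.

The same bound shows that the ratio in (3.6) is bounded. Thus (3.6) allows us to replace $Y_\pi$ by $W$, again with relative error $O(\epsilon(y))$. Writing $F_\pi=G/g$, we obtain
$$
e^{-\theta(\sigma-1/2)}\frac Z{Z_{\rm Br}}\,P(y)=b(y)F_\pi(y)\big(1+O(\epsilon(y))\big).\tag{5.3}
$$
Directly from (1.1),
$$
|\log F_\pi(y)|\le K+Kn^{-1/2}\max_j|y_1+\dots+y_j|.\tag{5.4}
$$

The constant on the left of (5.3) does not depend on the sites. To evaluate it, take $d=1$ and sum over $y$. Applying (3.6) to the first argument of $\Phi$ gives $\sum bF_\pi=1+O(1/n)$, and (5.4) gives $\sum bF_\pi\epsilon=O(1/n)$. So the constant is $1+O(1/n)$. Since $\epsilon(y)\ge1/n$, part (i) follows. ∎

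### 5.2. Proof of part (ii)

Let $\widetilde g=\prod_j\widetilde g_j$ be $g$ normalized to a probability on the lattice, and put $\zeta_j=y_j/\sqrt{m_j}$. Under $b$ and under $\widetilde g$, the $\zeta_j$ are independent, symmetric and uniformly sub-Gaussian. By (5.4), $F_\pi$ and $1/F_\pi$ have bounded second moments under both laws. By (A.2), the total mass $\mathcal G=\sum g$ equals $e^{O(\kappa^2)}$.

*Upper bound.* We may assume $\kappa\le1$. Since $\sum_jm_j=n$, we have $\sum_j(nm_j)^{-1/2}\le\kappa$. Part (i) then gives $\sum|P-bF_\pi|\le K\kappa$.

By (A.2), $\sum_xb_m(x)^2/g_m(x)=1+O(m^{-2})$. Multiplying over the blocks gives
$$
\sum\frac{(b-g)^2}g=\sum\frac{b^2}g-2+\mathcal G\le K\kappa^2.
$$
The Cauchy–Schwarz inequality now yields $\sum|bF_\pi-G|\le K\kappa$.

*Lower bound.* If $\sum G\le1/2$, there is nothing to prove. Otherwise $\mathcal G\ge1/K$, and hence $\mathcal G\ge e^{-K\kappa}$.

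It suffices to find a set $E$ with $\widetilde g(E)\ge1/K$ on which $P\le e^{-\kappa}G$. Indeed, the moment bound for $1/F_\pi$ then gives $\sum_EG\ge1/K$, and so $\sum|P-G|\ge(1-e^{-\kappa})/K$.

Put $a_j=1/(\kappa m_j)$, so that $\sum_ja_j^2=1$. With $K_2$ the constant in part (i), define
$$
Q_j=2m_j\Big(1-\sqrt{b_{m_j}(y_j)/\widetilde g_j(y_j)}\Big)-K_2\sqrt{m_j/n}\,(1+\zeta_j^2).
$$
Part (i) and the inequality $\log x\le2(\sqrt x-1)$ give
$$
P/G\le\mathcal G^{-1}\exp\Big(-\kappa\sum_ja_jQ_j\Big).
$$
Under $\widetilde g$, the first term of $Q_j$ has nonnegative mean, so $\sum_ja_j\mathbb EQ_j\ge-K$. Therefore $P\le e^{-\kappa}G$ on the event
$$
E=\Big\{\sum_ja_j(Q_j-\mathbb EQ_j)\ge T\Big\},
$$
where $T$ is a sufficiently large constant.

By (A.1) and (A.2), $|Q_j|\le K(1+\zeta_j^4)$. As $m_j\to\infty$, the first term of $Q_j$ tends to $H_4(\zeta_j)/12$, locally uniformly in $\zeta_j$.

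Suppose first that all $m_j$ exceed a large constant $m_0$. The variances of the $Q_j$ are then bounded below, since $H_4$ is orthogonal to quadratic polynomials under the Gaussian law. There are two cases.

- If $\max_ja_j$ is below a small constant $a_*=a_*(T)$, the Berry–Esseen theorem gives $\widetilde g(E)\ge1/K$.
- Otherwise take $j$ with $a_j\ge a_*$, and require $\zeta_j\in[L,L+1]$ for a large constant $L$. For $m_0$ large in terms of $L$, the $j$th summand is then at least $a_*L^4/24$. The remaining sum is at least $-K$ with probability at least $1/2$, by Chebyshev's inequality. Again $\widetilde g(E)\ge1/K$.

If some $m_j\le m_0$, use instead the set $E=\{|y_j|>m_j\}$, on which $P=0$. ∎

### 5.3. Proof of Proposition 5.1

Let $l=(m-y)/2$ and $l'=(m-y')/2$ be the numbers of zeros in $\tau$ and $\xi$. Then $l+k'=l'+k$.

*Step 1: a rough bound.* By Lemma A.2, the path $k+X$ falls below $k_*/2$ with probability at most $e^{-k_*^2/(2m)}$. Hence
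$$
0\le1-\mathsf U(k)\le\min\big(1,\ e^{-k_*^2/(2m)}+mq^{k_*/2}\big).
$$
For small $\lambda_0$ this is at most $Ke^{-\lambda k_*}$, and at most $Km^{-1}e^{-\lambda k_*}$ when $k_*\ge m$. The last two bounds also hold for $1-\nu_{k'}\mathsf U(k)$ and $1-\widehat{\mathsf U}(k+\sigma)$.

This proves the proposition if $k_*\ge m$ or $R\ge\eta\sqrt m$, for any fixed $\eta>0$. From now on $k_*<m$ and $R<\eta\sqrt m$, with $\eta$ small.

*Step 2: an integral formula.* Spectral expansions of this kind go back to Sasamoto [12]; see also [14]. With $t=z_1z_2$, define
$$
\sum_{k\ge0}\mathsf P_kx^k=\frac{(Bx,Dtx;q)_\infty}{(z_1x,z_2x;q)_\infty},\qquad c_1=\frac{(B/z_1,Dz_2;q)_\infty}{(q,z_2/z_1;q)_\infty}.
$$
Let $c_2$ be $c_1$ with $z_1$ and $z_2$ exchanged. Comparing the generating function at $x$ and at $qx$ gives
$$
(\mathsf D+t\mathsf E)\mathsf P=(1+z_1)(1+z_2)\mathsf P.
$$

Take $t>0$ near $1$ and $z_{1,2}=\sqrt te^{\pm\mathrm i\phi}$. Then $t^{-k/2}\mathsf P_k\prod_{i=1}^k(1-q^i)$ is the Al-Salam–Chihara polynomial in $\cos\phi$ with parameters $B/\sqrt t$ and $D\sqrt t$. Both parameters lie in $(-1,0]$, and the orthogonality relation [10, §14.8] reads
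$$
\frac1{2\pi}\int_0^{2\pi}\frac{\mathsf P_i\mathsf P_j}{2c_1c_2}\,d\phi=t^j\nu_j\mathbf 1_{\{i=j\}}.
$$
Inserting the factor $(1+z_1)^m(1+z_2)^m$ turns the right side into $t^j\nu_j(\mathsf D+t\mathsf E)^m_{i,j}$. Written as a contour integral in $z_1$, with $z_2=t/z_1$, this identity extends analytically to $|t|=1$.

The coefficient of $t^l$ in $(\mathsf D+t\mathsf E)^m_{k,k'}$ is $\binom ml\binom m{l'}\mathsf U(k)$. Thus, integrating over the unit torus,
$$
\nu_{k'}\mathsf U(k)=\iint\frac{\mathsf P_k\mathsf P_{k'}}{2c_1c_2\,z_1^{k'}z_2^k}\,d\Omega,\qquad d\Omega=\frac{(1+z_1)^m(1+z_2)^m}{\binom ml\binom m{l'}z_1^lz_2^{l'}}\,\frac{dz_1\,dz_2}{(2\pi\mathrm i)^2z_1z_2}.
$$
The measure $z_1^{-k'}z_2^{-k}d\Omega$ is symmetric in $z_1,z_2$. In particular, the formula is unchanged when $(k,l)$ and $(k',l')$ are exchanged, so we may assume $k\le k'$.

In the Cauchy integral for $\mathsf P_k$, move the contour to $|x|=2/(1+q)$. This gives
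$$
\mathsf P_k=c_1z_1^k+c_2z_2^k+\rho_k,\qquad|\rho_k|\le K\Big(\frac{1+q}2\Big)^k,
$$
where $\rho_k$ is symmetric and analytic for $|z_1|,|z_2|$ near $1$. Expanding the product and using symmetry,
$$
\nu_{k'}\mathsf U(k)=1+\iint\Big[\frac{c_1}{c_2}\Big(\frac{z_1}{z_2}\Big)^k+\frac{\rho_k}{c_2z_2^k}+\frac{\rho_{k'}}{c_1z_1^{k'}}+\frac{\rho_k\rho_{k'}}{2c_1c_2z_1^{k'}z_2^k}\Big]d\Omega.\tag{5.5}
$$

*Step 3: the saddle point.* Move the arcs $|\arg z_i|\le1$ to the radii
$$
|z_1|=\frac l{m-l},\qquad|z_2|=e^{4M/\sqrt m}\frac{l'}{m-l'},
$$
and join them by radial segments to the rest of the unit circle. Both radii are $e^{O(\eta)}$. No pole is crossed, because the poles near the torus have a coordinate on the negative axis.

On the unit circle, $|1+z|\le2|1-xz^{\pm1}|$ for $x\in[-1,0]$. So on the new contours the bracket in (5.5) is at most
$$
Ke^{K\eta m}|1+z_1|^{-2}|1+z_2|^{-2},
$$
uniformly in $B,D$. For small $\eta$, the part of the integral where some $z_i$ is off its moved arc is therefore $O(e^{-m/K})$. This is negligible because $k<m$.

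On the moved arcs write $z_i=e^{s_i}$. There $|z_1/z_2|\le e^{-4M/\sqrt m}$. Stirling's formula bounds $|d\Omega|$ by a constant times a Gaussian density of variance $O(1/m)$ in the two angles. Hence
$$
\iint(|s_1|+|s_2|)^p\,|d\Omega|\le K(R/\sqrt m)^p,\qquad p=1,2.
$$
On these arcs $|1/c_i|\le K|s_1-s_2|$. The last three terms of (5.5) thus contribute $O(Rm^{-1/2}e^{-\lambda_0k})$.

For the first term, Taylor expansion gives
$$
\frac{c_1}{c_2}=-\frac{z_1}{z_2}\,\frac{(B/z_1,Dz_2,qz_1/z_2;q)_\infty}{(B/z_2,Dz_1,qz_2/z_1;q)_\infty}=-1-\sigma(s_1-s_2)+O(|s_1|^2+|s_2|^2).
$$
Write $\sigma=\sigma_0+r$ with $\sigma_0\in\mathbb Z$ and $r\in[0,1)$. With an error of the same order, we may replace $-c_1/c_2$ by
$$
(1-r)(z_1/z_2)^{\sigma_0}+r(z_1/z_2)^{\sigma_0+1}.
$$
The integral of $(z_1/z_2)^j$ over the full contours is the ratio $\varpi(j)$ of Lemma A.2. Up to the permitted error, we obtain
$$
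\nu_{k'}\mathsf U(k)=1-(1-r)\varpi(k+\sigma_0)-r\varpi(k+\sigma_0+1).
$$

Now apply Lemma A.2. For $x\ge-K$, the second derivative of $e^{-4xx'/m}$ is $O(R^2m^{-1}e^{-\lambda x})$. The right side therefore equals $1-e^{-4(k+\sigma)(k'+\sigma)/m}$, up to the permitted error.

This expression is $\widehat{\mathsf U}(k+\sigma)$ unless $k+\sigma\le0$. In that case $k$ is bounded and the expression is $O(R/\sqrt m)$. This proves the claim for $\nu_{k'}\mathsf U(k)$.

*Step 4: removing $\nu_{k'}$.* For either order of $k$ and $k'$, we have
$$
|\nu_{k'}^{-1}-1|\le Kq^{k'},\qquad\widehat{\mathsf U}(k+\sigma)\le K(k'+1)^2R/\sqrt m.
$$
So division by $\nu_{k'}$ preserves the estimate. ∎

## Appendix A. Binomial estimates

Let $x\in m+2\mathbb Z$, $\zeta=x/\sqrt m$ and $H_4(\zeta)=\zeta^4-6\zeta^2+3$. Stirling's formula gives
$$
\log\frac{b_m(x)}{g_m(x)}=-\frac{H_4(\zeta)}{12m}+O\Big(\frac{1+\zeta^6}{m^2}\Big),\qquad|x|\le m/2.\tag{A.1}
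$$
For $|x|>m/2$, Chernoff's bound gives $b_m(x)\le e^{-\zeta^2/2-m/192}$. These estimates and Poisson summation yield, for all $x\in m+2\mathbb Z$,
$$
b_m\le Kg_m,\qquad|b_m-g_m|\le K\frac{1+\zeta^4}m\,g_m,\qquad\sum_xg_m(x)=e^{O(m^{-2})}.\tag{A.2}
$$

**Lemma A.1.** *Let $(V,\widehat V)$ be one of the following pairs.*

- *The pair $(S(m),W(m))$. In this case put $\zeta=0$.*
- *The deviations of $S$ and $W$ from their chord at an integer time $m_1\in[m/3,2m/3]$, given $S(m)=W(m)=\zeta\sqrt m$.*

*If $\psi''$ is a signed measure of at most exponential growth, then*
$$
|\mathbb E\psi(V)-\mathbb E\psi(\widehat V)|\le\frac{K(1+\zeta^4)}{\sqrt m}\int e^{-x^2/(Km)}\,|\psi''|(dx).
$$

*Proof.* Both variables are centered, so the difference equals $\int e(x)\,\psi''(dx)$, where
$$
e(x)=\mathbb E(V-x)_+-\mathbb E(\widehat V-x)_+=\mathbb E(x-V)_+-\mathbb E(x-\widehat V)_+.
$$
We bound $e(x)$ for $x\ge0$. The second expression handles $x<0$ in the same way.

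Hoeffding's inequality, which also holds for sampling without replacement [9], gives $|e(x)|\le K\sqrt m\,e^{-x^2/(Km)}$. This suffices if $1+\zeta^4\ge m/K$.

Otherwise let $\phi$ be the density of $\widehat V$. Apply (A.2) to the one or three binomial factors in the law of $V$. On its lattice, which has span $2$, we get
$$
\mathbb P(V=t)=2\phi(t)\big(1+O((1+\zeta^4+t^4/m^2)/m)\big).
$$
Summing the error term against $(t-x)_+$ gives the required bound. The remaining Riemann sum differs from its integral by at most $K$ times the total variation of $((t-x)_+\phi(t))'$. This is $O(m^{-1/2}e^{-x^2/(Km)})$. ∎

**Lemma A.2.** *In the notation of Section 5.3, let $l\le l'$ and put*
$$
\varpi(j)=\frac{\binom m{l-j}\binom m{l'+j}}{\binom ml\binom m{l'}},\qquad\mathcal X=\frac{4j(j+l'-l)}m.
$$
*For $j\ge0$ we have $\mathbb P(\min X\le-j)=\varpi(j)\le e^{-\mathcal X/2}$. If $R\le\eta\sqrt m$ with $\eta$ small, and $j\ge-K$, then*
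$$
|\varpi(j)-e^{-\mathcal X}|\le KR^2m^{-1}e^{-j^2/m}.
$$
*For $l>l'$, the first statement applies to the reversed path, with $l$ and $l'$ exchanged.*

*Proof.* Exchanging $\tau$ and $\xi$ after the first visit of $X$ to $-j$ proves the identity. When $j\ge0$ and $\varpi(j)>0$,
$$
-\log\varpi(j)=\sum_{i=0}^{j-1}\int_{l-i-1}^{l'+i}\frac{(m+1)\,dt}{(t+1)(m-t)}.
$$
The intervals have total length $m\mathcal X/4$, and the integrand is at least $4/(m+1)$. This gives $\varpi(j)\le e^{-\mathcal X/2}$.

For $0\le j\le m/8$, the integrand equals $\frac4m(1+O((R^2+\mathcal X)/m))$. Hence
$$
|\varpi(j)-e^{-\mathcal X}|\le K\mathcal X(R^2+\mathcal X)m^{-1}e^{-\mathcal X/2},
$$
which suffices. For $j>m/8$, use the bound $e^{-\mathcal X/2}$ for both terms. For bounded negative $j$, the analogous sum has a bounded number of terms, and it differs from $\mathcal X=O(1)$ by $O(R^2/m)$. ∎

## Appendix B. Asymptotics of the normalizing constants

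**Lemma B.1.** *Let $\lambda=\max(0,-u,-v)$. For every $\eta>0$ there are $\varepsilon_0,n_0$ such that, if $n\ge n_0$ and $n^{-1/3}\le\varepsilon\le\varepsilon_0$, then*
$$
\Big|\log\frac{Z_{\rm rw}}{Z_{\rm Br}}+\frac{n\lambda^4}{96}\Big|\le\eta n\varepsilon^4+K\varepsilon.
$$

*Proof.* Let $X=(\widetilde S-S)/2$. By reflection, with $k=i+j+1$,
$$
\mathbb P(-\min X=i,\ X_n-\min X=j)=b_{2n}(2k-2)-b_{2n}(2k+2)=\frac{4k}{n+1}b_{2n+2}(2k).
$$
On this event $\Phi=C^iA^j$. The Brownian analogue has density $(4t/n)g_{2n}(2t)$, where $t=i+j$. Put
$$
\varrho(t)=\frac{4t}n\,g_{2n}(2t)\,e^{-t\min(u,v)}\int_0^te^{-|u-v|x}dx.
$$
Comparing $\sum_{i+j=k-1}C^iA^j$ with the corresponding integral term by term, we get
$$
Z_{\rm Br}=\int_0^\infty\varrho(t)\,dt,\qquad Z_{\rm rw}=(1+O(\varepsilon))\sum_{k\ge1}\varrho(k)\,\frac{b_{2n+2}(2k)}{g_{2n}(2k)}.
$$

We have $(\log\varrho)''\le-2/n$ and
$$
0\le(\log\varrho)'(t)+2t/n+\min(u,v)\le2/t.
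$$
So the mode of $\varrho$ lies within $\sqrt n$ of $n\lambda/2$, and $\varrho$ has Gaussian decay on the scale $\sqrt n$. Also $\max\varrho\le K\varepsilon Z_{\rm Br}$. By unimodality, $\sum_k\varrho(k)=(1+O(\varepsilon))Z_{\rm Br}$.

Fix a small $\eta'>0$. For $|k-n\lambda/2|\le\eta'n\varepsilon$ and small $\varepsilon_0$, formula (A.1) gives
$$
\log\frac{b_{2n+2}(2k)}{g_{2n}(2k)}=-\frac{n\lambda^4}{96}+O(\eta'n\varepsilon^4+\varepsilon).
$$
Elsewhere this ratio is at most $K$, so the other terms contribute at most $Kn\,e^{-\eta'^2n\varepsilon^2/K}Z_{\rm Br}$. Since $n\varepsilon^2\ge n^{1/3}$, this is less than $\varepsilon e^{-n\varepsilon^4}Z_{\rm Br}$ for small $\varepsilon_0$ and large $n_0$. ∎
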